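\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}

\begin{document}

\title[Finite state MFG and the maximum principle]{Convergence of Finite State Mean Field Games via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60J27, 60K35, 91A10, 93E20}
\keywords{Mean field games, finite state space, Nash system, Master Equation, maximum principle, propagation of chaos}

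\begin{abstract}
Cecchin and Pelino proved that the value functions of a symmetric $N$-player game on a finite state space converge to the solution of the Master Equation, provided that this solution is regular. We give a short deterministic proof of their theorem, in which the two equations are subtracted at a single point where the error touches an exponential barrier. It needs no It\^o formula, no energy estimate, no exchangeability and no lower bound on the transition rates. Both estimates of the theorem come out in the supremum norm with rate $1/N$; the second was originally stated with rate $N^{-1/2}$. Propagation of chaos follows, with rate $N^{-1/2}$ in place of $N^{-1/9}$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Mean Field Games, which goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describes equilibria among a very large number of similar players. Its convergence problem asks whether the Nash equilibria of the $N$-player game approach the mean field model as $N$ grows. This paper concerns feedback equilibria of games in continuous time, in which each player moves in $\Sigma=\{1,\dots,d\}$ by choosing jump rates.

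For such games, Gomes, Mohr and Souza \cite{GMS} obtained convergence on short time intervals. In the diffusion setting, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} showed that a smooth solution of the Master Equation gives convergence on any interval. Their method was carried over to finite state spaces by Cecchin and Pelino \cite{CP} and, independently, by Bayraktar and Cohen \cite{BC}. It was later adapted to a two state model without uniqueness \cite{CDFP} and to games with a common noise \cite{BCCD}. For games in discrete time, uniform convergence on short horizons is proved in \cite{HSY}.

Let us write down the two equations to be compared; the notation is explained in Section \ref{model}. The value functions $v^{N,i}(t,\bx)$, $\bx\in\Sigma^N$, of the $N$ players solve
\begin{equation}\tag{HJB}\label{HJB}
\begin{cases}
-\partial_t v^{N,i}-\sum_{j\neq i}\alpha^*(x_j,\Delta^j v^{N,j})\cdot\Delta^j v^{N,i}+H(x_i,\Delta^i v^{N,i})=F(x_i,m^{N,i}_{\bx}),\\[2pt]
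v^{N,i}(T,\bx)=G(x_i,m^{N,i}_{\bx}),
\end{cases}
\end{equation}
where $m^{N,i}_{\bx}$ is the empirical measure of the opponents of player $i$. The Master Equation, for a function $U(t,x,m)$ of time, a state and a probability measure, is
\begin{equation}\tag{M}\label{M}
\begin{cases}
-\partial_t U-\sum_{y\in\Sigma}m_y\,\alpha^*(y,\Delta^x U(t,y,m))\cdot D^mU(t,x,m,y)+H(x,\Delta^x U)=F(x,m),\\[2pt]
U(T,x,m)=G(x,m).
\end{cases}
\end{equation}
The main theorem of \cite{CP} says that, if $U$ is regular, then $v^{N,i}$ is within $C/N$ of $U$ on average over the players.

The proofs in \cite{CP} and \cite{BC} are energy estimates. They apply It\^o's formula to the \emph{square} of the error along the equilibrium trajectories. In \cite{CP}, the lower bound on the rates then provides a coercive term, which absorbs the gradient of the error after Young's inequality and an average over the players. Gronwall's lemma closes the estimate, and a choice of initial law with full support turns it into a pointwise one.

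We show that none of these steps is needed. System \eqref{HJB} is not a monotone system, since the rates in the equation of player $i$ depend on the unknowns of the other players. However, consider a point where the error is largest over all players and all configurations. There, the Hamiltonian terms and the terms containing differences of the error of player $i$ have a favourable sign, and can be dropped. Apart from a Taylor remainder, what is left is the error in the rates of the $N-1$ opponents, each weighted by $D^mU/(N-1)$. On a finite space, an error in the rates is at most a constant times the largest error in the values. So this largest error grows at most exponentially. This is Proposition \ref{key}, from which all the other results follow in a few lines.

Several ingredients are borrowed. Evaluating $U$ at empirical measures is the idea of \cite{CDLL}, and the Taylor expansion that goes with it appears in \cite{BC,CP}. Looking at an extremum of the error is the classical way to analyse monotone difference schemes \cite{CL,BS}. The maximum principle is used in \cite{GMS} to bound the value functions, and Cecchin \cite{Ce} uses viscosity methods for the cooperative problem, which has a single value function. The closest earlier estimate in the supremum norm is in \cite{CDFP}, where the argument of \cite{CP} is adapted to two states and to rates that may vanish. A bound uniform in $i$ can also be extracted from the energy inequality of \cite{CP}. Thus our contribution is the proof of Proposition \ref{key}, which to our knowledge is new, rather than its statement. The steps that follow it are standard: the cancellation of a linear term in expectation (see for instance \cite{Gast}), Kurtz's martingale argument \cite{Kurtz}, and Sznitman's coupling \cite{Sz} in the Poisson form of \cite{CF}.

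\subsection*{Structure of the paper}
Section \ref{model} sets up the model and the hypotheses. In Section \ref{convergence} we state and prove the convergence of the values and of the trajectories, which contain Theorems 1 and 2 of \cite{CP}. Section \ref{fl} recovers the estimates that \cite{CP} uses for fluctuations and large deviations. Section \ref{concl} is a summary.

\section{Model and assumptions}\label{model}

\subsection{Notation}

We fix $T>0$ and write $|\cdot|$ for the Euclidean norm. Inequalities between vectors are meant coordinatewise. The simplex of probability measures on $\Sigma$ is $P(\Sigma)\subset\R^d$, with vertices $\delta_1,\dots,\delta_d$. For $N\geq2$ and $\bx\in\Sigma^N$ let
\[
m^N_{\bx}:=\frac1N\sum_{j=1}^N\delta_{x_j},\qquad m^{N,i}_{\bx}:=\frac1{N-1}\sum_{j\neq i}\delta_{x_j}.
\]
These measures satisfy
\begin{equation}\label{emp}
|m^{N,i}_{\bx}-m^N_{\bx}|\leq\frac{\sqrt2}{N},\qquad |m^{N,i}_{\bx}-m^{N,j}_{\bx}|\leq\frac{\sqrt2}{N-1}.
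\end{equation}

For $g:\Sigma^N\to\R$, the vector $\Delta^jg(\bx)\in\R^d$ has $z$-th entry $g(x_1,\dots,x_{j-1},z,x_{j+1},\dots,x_N)-g(\bx)$. In particular $|\Delta^jg|\leq2\sqrt d\max|g|$. In the same way $\Delta^xU(t,x,m):=(U(t,z,m)-U(t,x,m))_{z\in\Sigma}$. The derivative in the measure is the vector $D^mU(t,x,m,y)\in\R^d$ with entries
\[
[D^mU(t,x,m,y)]_z:=\lim_{s\downarrow0}\frac{U(t,x,m+s(\delta_z-\delta_y))-U(t,x,m)}{s};
\]
its $y$-th entry is zero. We call $U$ of class $C^1$ in $m$ if $D^mU$ is continuous in $m$. When $m_y=0$, $D^mU$ is understood as the continuous extension.

The letter $C$ stands for constants which may change from line to line. They depend only on $d$, $T$, the bound $M$ on the rates, the Lipschitz constant of $\alpha^*$, and the supremum and Lipschitz constant of $D^mU$.

\subsection{Assumptions}

The rates are chosen in $A:=[\kappa,M]^d$, where $0\leq\kappa\leq M$. (In \cite{CP}, $\kappa>0$.) The Lagrangian $L:\Sigma\times A\to\R$ is continuous. The costs $F,G:\Sigma\times P(\Sigma)\to\R$ are bounded, as they must be if \eqref{M} has a regular solution. The Hamiltonian is
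\[
H(x,p):=\max_{a\in A}\{-a\cdot p-L(x,a)\},
\]
and the maximum is assumed to be attained at a single point $\alpha^*(x,p)$. Since the rates are nonnegative,
\begin{equation}\label{mono}
p\leq p'\quad\Longrightarrow\quad H(x,p)\geq H(x,p').
\end{equation}
The hypothesis of \cite{CP} is the following.
\begin{itemize}
\item[\textbf{(H1)}] $H(x,\cdot)$ and $\alpha^*(x,\cdot)$ are Lipschitz on the ball $\{|p|\leq K\}$.
\end{itemize}
As there, $K$ is fixed and so large that the ball contains the vectors at which these functions are evaluated, namely all $\Delta^iv^{N,i}$ and $\Delta^xU$; see Remark \ref{remK}.

\subsection{N-Player Game}

Let $Z_1,\dots,Z_N$ be i.i.d.\ with law $m_0\in P(\Sigma)$. Let $\mathcal N_{i,y}$, for $i\leq N$ and $y\in\Sigma$, be Poisson random measures on $[0,T]\times[0,M]$ with Lebesgue intensity, independent of each other and of $\bZ=(Z_1,\dots,Z_N)$. Given measurable feedbacks $\alpha^i:[0,T]\times\Sigma^N\to A$, the players move according to
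\begin{equation}\label{sde}
X_i(t)=Z_i+\sum_{y\in\Sigma}\int_0^t\!\!\int_0^M(y-X_i(s^-))\,\mathbf 1_{\{\xi<\alpha^i_y(s,\bX_{s^-})\}}\,\mathcal N_{i,y}(ds,d\xi).
\end{equation}
So player $i$ jumps to $y$ at rate $\alpha^i_y$, and the entry of $\alpha^i$ at the current state has no effect on the motion. This is the representation of \cite{CF,CP}, with each Poisson measure split into its $d$ components. Player $i$ minimizes
\[
\E\Big[\int_0^T\big(L(X_i(t),\alpha^i(t,\bX_t))+F(X_i(t),m^{N,i}_{\bX_t})\big)dt+G(X_i(T),m^{N,i}_{\bX_T})\Big].
\]
From now on $(v^{N,i})_{i\leq N}$ is the classical solution of \eqref{HJB}, and
\[
\alpha^{N,i}(t,\bx):=\alpha^*(x_i,\Delta^iv^{N,i}(t,\bx)).
\]
These feedbacks form the Nash equilibrium \cite{GMS,CP}, although our proofs use only the equation. We denote by $\bY=(Y_1,\dots,Y_N)$ the corresponding solution of \eqref{sde}.

\subsection{Mean Field Game and Master Equation}

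We use the notion of solution of \cite{CP}.

\begin{defn}
A \emph{regular solution} of \eqref{M} is a continuous function $U:[0,T]\times\Sigma\times P(\Sigma)\to\R$, of class $C^1$ in $t$ and in $m$, which satisfies \eqref{M} at every point, and for which $D^mU$ is bounded and Lipschitz in $m$, uniformly in $(t,x)$.
\end{defn}

In the relative interior of the simplex, the entries $z\neq y$ of $D^mU(t,x,m,y)$ are the partial derivatives of $U$ in the coordinates $(m_z)_{z\neq y}$. Integrating along a segment, and extending to the boundary by continuity, we get for all $m,m'\in P(\Sigma)$ and $y\in\Sigma$
\begin{align}
|U(t,x,m')-U(t,x,m)|&\leq C|m'-m|,\label{lip}\\
|U(t,x,m')-U(t,x,m)-D^mU(t,x,m,y)\cdot(m'-m)|&\leq C|m'-m|^2.\label{taylor}
\end{align}

The rates prescribed by the Master Equation, and the drift they induce on the simplex, are
\[
\Gamma_x(t,m):=\alpha^*(x,\Delta^xU(t,x,m))\in A,\qquad B(t,m):=\sum_{x,y\in\Sigma}m_x\Gamma_{x,y}(t,m)(\delta_y-\delta_x),
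\]
where $\Gamma_{x,y}$ is the $y$-th entry of $\Gamma_x$. By \textbf{(H1)} and \eqref{lip}, both are Lipschitz in $m$, uniformly in $t$. The entries of $B$ sum to zero, and $B_x\geq0$ when $m_x=0$. Hence
\begin{equation}\label{kfp}
\dot m(t)=B(t,m(t)),\qquad m(0)=m_0,
\end{equation}
has a unique solution in $P(\Sigma)$, the flow of the Mean Field Game. Let $\tilde X_1,\dots,\tilde X_N$ solve \eqref{sde} with $\alpha^i(t,\bx)=\Gamma_{x_i}(t,m(t))$. These processes are i.i.d. Their law at time $t$ is $m(t)$, because both solve the same linear Kolmogorov equation. They are the limit processes of \cite{CP}.

\begin{rem}\label{remK}
The radius $K$ can be chosen from the data alone. Since $-H(x,p)=\alpha^*\cdot p+L(x,\alpha^*)$, the $i$-th equation of \eqref{HJB} can be read as a linear backward Kolmogorov equation with source $L+F$. Therefore $|v^{N,i}|\leq R:=\|G\|_\infty+T(\|L\|_\infty+\|F\|_\infty)$. The same applies to the equation satisfied by $U(t,\cdot,m(t))$ along a solution of $\dot m=B(t,m)$ started at any time and point, so $|U|\leq R$. Thus $K=2\sqrt d\,R$ is large enough.
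\end{rem}

\section{The convergence argument}\label{convergence}

The first theorem concerns the values. Besides $v^{N,i}$, it involves the value of player $i$ averaged over opponents drawn independently from $m_0$:
\[
w^{N,i}(t,x,m_0):=\E\big[v^{N,i}(t,Z_1,\dots,Z_{i-1},x,Z_{i+1},\dots,Z_N)\big].
\]

\begin{thm}\label{values}
Assume \textbf{\textup{(H1)}} and let $U$ be a regular solution of \eqref{M}. There is a constant $C$ such that, for all $N\geq2$, $i\leq N$, $t\in[0,T]$, $\bx\in\Sigma^N$, $x\in\Sigma$ and $m_0\in P(\Sigma)$,
\begin{align}
|v^{N,i}(t,\bx)-U(t,x_i,m^N_{\bx})|&\leq\frac CN,\label{main1}\\
|w^{N,i}(t,x,m_0)-U(t,x,m_0)|&\leq\frac CN.\label{main2}
\end{align}
\end{thm}

Averaging \eqref{main1} over $i$ and integrating \eqref{main2} against $m_0$ gives the two inequalities of \cite[Theorem 1]{CP}, the second with $1/N$ in place of $1/\sqrt N$. The next result is \cite[Theorem 2]{CP}, with $N^{-1/2}$ in place of $N^{-1/9}$.

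\begin{thm}\label{chaos}
Under the same hypotheses, there is a constant $C$ such that, for all $N\geq2$, $i\leq N$ and $m_0\in P(\Sigma)$,
\begin{align}
\E\Big[\sup_{t\leq T}|m^N_{\bY_t}-m(t)|\Big]&\leq\frac C{\sqrt N},\label{lln}\\
\E\Big[\sup_{t\leq T}|Y_i(t)-\tilde X_i(t)|\Big]&\leq\frac C{\sqrt N}.\label{poc}
\end{align}
\end{thm}

These hypotheses remain in force in the rest of the paper.

\subsection{Approximating the value functions}

Set
\[
u^{N,i}(t,\bx):=U(t,x_i,m^{N,i}_{\bx}),\qquad e^i:=v^{N,i}-u^{N,i}.
\]
The measure $m^{N,j}_{\bx}$ does not depend on $x_j$, so $\Delta^ju^{N,j}(t,\bx)=\Delta^xU(t,x_j,m^{N,j}_{\bx})$. By \textbf{(H1)} and \eqref{lip}, the error in the values therefore controls the error in the rates: for every $m\in P(\Sigma)$,
\begin{equation}\label{rates}
|\alpha^{N,j}(t,\bx)-\Gamma_{x_j}(t,m)|\leq C\Big(\max_{\Sigma^N}|e^j(t,\cdot)|+|m^{N,j}_{\bx}-m|\Big).
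\end{equation}

\begin{prop}\label{key}
For all $N\geq2$, $i$, $t$ and $\bx$, we have $|v^{N,i}(t,\bx)-u^{N,i}(t,\bx)|\leq C/N$.
\end{prop}

\begin{proof}
Let $\varphi(t):=N^{-1}\exp(\lambda(T-t))$, with $\lambda>0$ to be chosen. The constants below do not depend on $\lambda$. We claim that $\max_{i,\bx}|e^i(t,\bx)|<\varphi(t)$ on $[0,T]$. This holds at $T$, where $e^i=0$. If the claim fails, let $t<T$ be the last time at which it fails. By continuity, $\max_{i,\bx}|e^i(t,\bx)|=\varphi(t)$. Choose $i$, $\bx$ and a sign $\sigma=\pm1$ with $\sigma e^i(t,\bx)=\varphi(t)$. Then $\varphi-\sigma e^i(\cdot,\bx)$ vanishes at $t$ and is positive afterwards, and $\bx$ maximizes $\sigma e^i(t,\cdot)$. So at $(t,\bx)$
\begin{equation}\label{touch}
\lambda\varphi(t)\leq-\sigma\,\partial_te^i,\qquad\sigma\Delta^je^i\leq0\quad\text{for all }j.
\end{equation}

Put $m:=m^{N,i}_{\bx}$ and, for $j\neq i$,
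\[
a^j:=\alpha^{N,j}(t,\bx),\qquad\bar a^j:=\Gamma_{x_j}(t,m),\qquad q^j:=\frac1{N-1}D^mU(t,x_i,m,x_j).
\]
Equation \eqref{HJB} at $(t,\bx)$ and equation \eqref{M} at $(t,x_i,m)$ read
\begin{align*}
-\partial_tv^{N,i}&=\textstyle\sum_{j\neq i}a^j\cdot\Delta^jv^{N,i}-H(x_i,\Delta^iv^{N,i})+F(x_i,m),\\
-\partial_tu^{N,i}&=\textstyle\sum_{j\neq i}\bar a^j\cdot q^j-H(x_i,\Delta^iu^{N,i})+F(x_i,m).
\end{align*}
Their difference is
\begin{align*}
-\partial_te^i={}&H(x_i,\Delta^iu^{N,i})-H(x_i,\Delta^iv^{N,i})+\sum_{j\neq i}a^j\cdot\Delta^je^i\\
&+\sum_{j\neq i}\Big[a^j\cdot(\Delta^ju^{N,i}-q^j)+(a^j-\bar a^j)\cdot q^j\Big].
\end{align*}
After multiplication by $\sigma$, the right-hand side of the first line is nonpositive, by \eqref{touch}, \eqref{mono} and $a^j\geq0$. In the second line, $|a^j|\leq C$ and $|q^j|\leq C/N$, while
\[
|\Delta^ju^{N,i}-q^j|\leq\frac C{N^2},\qquad|a^j-\bar a^j|\leq C\Big(\varphi(t)+\frac1N\Big).
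\]
The first bound is \eqref{taylor} with $y=x_j$ and $m'=m+(\delta_z-\delta_{x_j})/(N-1)$, for each $z\in\Sigma$. The second follows from \eqref{rates} and \eqref{emp}. Summing over the $N-1$ indices $j$ and using $1/N\leq\varphi(t)$, we find
\[
\lambda\varphi(t)\leq-\sigma\,\partial_te^i\leq C_0\,\varphi(t),
\]
with $C_0$ independent of $N$ and $\lambda$. For $\lambda=C_0+1$ this is a contradiction. Hence the claim holds, and $|e^i|\leq\exp(\lambda T)/N$.
\end{proof}

\begin{rem}
The finiteness of $\Sigma$ is essential in \eqref{rates}, where a discrete gradient is bounded by the supremum of the function. This inequality is false for the gradients in the diffusion case, where the energy estimate of \cite{CDLL} takes its place.
\end{rem}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{values}]
Estimate \eqref{main1} follows from Proposition \ref{key}, \eqref{lip} and \eqref{emp}.

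For \eqref{main2}, let $\mu:=m^{N,i}_{\bZ}$. By Proposition \ref{key}, $w^{N,i}(t,x,m_0)$ is within $C/N$ of $\E[U(t,x,\mu)]$. Now $\mu$ is the average of $N-1$ independent unit vectors with mean $m_0$, so
\begin{equation}\label{var}
\E[\mu]=m_0,\qquad\E|\mu-m_0|^2=\frac{1-|m_0|^2}{N-1}.
\end{equation}
Apply \eqref{taylor} with $m=m_0$ and $m'=\mu$, and take expectations. The linear term vanishes, which leaves $|\E[U(t,x,\mu)]-U(t,x,m_0)|\leq C/N$.
\end{proof}

We turn to the trajectories. Inserting Proposition \ref{key} and \eqref{emp} into \eqref{rates} shows that the equilibrium feedbacks converge uniformly:
\begin{equation}\label{feedback}
|\alpha^{N,i}(t,\bx)-\Gamma_{x_i}(t,m^N_{\bx})|\leq\frac CN\qquad\text{for all }i,\ t,\ \bx.
\end{equation}
This is all that we need to know about the game from here on.

\begin{lem}\label{coupling}
Fix $i$ and an adapted c\`adl\`ag process $(\mu_s)$ in $P(\Sigma)$. Let $X_i$ solve the $i$-th equation of \eqref{sde} with rates $\Gamma_{X_i(s^-),y}(s,\mu_{s^-})$. Then, for $t\leq T$,
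\[
\PP\big(X_i(s)\neq Y_i(s)\text{ for some }s\leq t\big)\leq C\int_0^t\Big(\frac1N+\E|m^N_{\bY_s}-\mu_s|\Big)ds.
\]
\end{lem}

\begin{proof}
Both processes start at $Z_i$. They can first separate only at an atom $(s,\xi)$ of some $\mathcal N_{i,y}$ for which $\xi$ lies between $\alpha^{N,i}_y(s,\bY_{s^-})$ and $\Gamma_{Y_i(s^-),y}(s,\mu_{s^-})$. These two thresholds are predictable, so the expected number of such atoms up to time $t$ is
\[
\E\int_0^t\sum_{y\in\Sigma}\big|\alpha^{N,i}_y(s,\bY_s)-\Gamma_{Y_i(s),y}(s,\mu_s)\big|\,ds.
\]
We conclude by \eqref{feedback} and the Lipschitz continuity of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
A jump of player $i$ to $y$ changes $m^N_{\bY}$ by $(\delta_y-\delta_{Y_i(s^-)})/N$. Compensating the Poisson measures gives
\[
m^N_{\bY_t}=m^N_{\bZ}+\int_0^t\frac1N\sum_{i,y}\alpha^{N,i}_y(s,\bY_s)(\delta_y-\delta_{Y_i(s)})\,ds+\mathcal M_t.
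\]
The martingale $\mathcal M$ is a sum of $Nd$ orthogonal compensated Poisson integrals, with integrands bounded by $\sqrt2/N$. Thus $\E|\mathcal M_T|^2\leq2dMT/N$, and $\E\sup_t|\mathcal M_t|\leq C/\sqrt N$ by Doob's inequality. By \eqref{feedback}, the integrand in $ds$ is within $C/N$ of $B(s,m^N_{\bY_s})$. Subtracting \eqref{kfp} and applying Gronwall's lemma to each path, we obtain
\[
\sup_{t\leq T}|m^N_{\bY_t}-m(t)|\leq C\Big(|m^N_{\bZ}-m_0|+\frac1N+\sup_{t\leq T}|\mathcal M_t|\Big).
\]
As in \eqref{var}, $\E|m^N_{\bZ}-m_0|^2\leq1/N$, and \eqref{lln} follows.

Lemma \ref{coupling} with $\mu_s=m(s)$ now shows that the paths of $Y_i$ and $\tilde X_i$ differ with probability at most $C/\sqrt N$. Since $|Y_i-\tilde X_i|\leq d$, this gives \eqref{poc}.
\end{proof}

\section{Fluctuations and Large Deviations}\label{fl}

The Central Limit Theorem and the Large Deviation Principle of \cite{CP} are obtained by reduction to a system of interacting particles without control. For large deviations, the reduction rests on the uniform convergence of the rates, which is \eqref{feedback}. For fluctuations, it rests on a comparison of $\bY$ with the solution $\bX$ of \eqref{sde} for the feedbacks $\alpha^i(t,\bx)=\Gamma_{x_i}(t,m^{N,i}_{\bx})$. This comparison also follows from Lemma \ref{coupling}.

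\begin{prop}\label{aux}
For all $N\geq2$ and $i\leq N$,
\[
\E\Big[\sup_{t\leq T}|Y_i(t)-X_i(t)|\Big]+\E\Big[\sup_{t\leq T}|m^N_{\bY_t}-m^N_{\bX_t}|\Big]\leq\frac CN.
\]
\end{prop}

\begin{proof}
Let $p(t):=\max_i\PP(X_i(s)\neq Y_i(s)\text{ for some }s\leq t)$. Then $\E\sup_{s\leq t}|m^N_{\bY_s}-m^N_{\bX_s}|\leq\sqrt2\,p(t)$. Lemma \ref{coupling} with $\mu_s=m^{N,i}_{\bX_s}$, together with \eqref{emp}, gives $p(t)\leq C\int_0^t(N^{-1}+p(s))\,ds$. By Gronwall's lemma $p(T)\leq C/N$, and both expectations are at most $Cp(T)$.
\end{proof}

Propositions \ref{key} and \ref{aux} together imply the four estimates of \cite[Theorem 3]{CP}.

\section{Conclusions}\label{concl}

Under \textbf{(H1)}, and given a regular solution of the Master Equation, we have proved the following.
\begin{enumerate}
\item The value functions, their averages and the equilibrium feedbacks converge uniformly at rate $1/N$ (Theorem \ref{values} and \eqref{feedback}). The proof is one application of the maximum principle, and it allows the rates to vanish.
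\item The equilibrium trajectories and their empirical measure converge at rate $N^{-1/2}$ (Theorem \ref{chaos}). They are within $C/N$, in mean, of the particle system driven by the Master Equation (Proposition \ref{aux}).
\end{enumerate}
As in the convergence theorems of \cite{CP}, the existence of a regular solution is a hypothesis. We have not revisited its construction under monotonicity, nor the limit theorems for the particle system; for these see \cite{BC,CP}.

\end{document}
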